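\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,array}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\M}{\mathcal{M}}
\allowdisplaybreaks

\title{The Minimum Bandwidth Point of\\ Centralized Multi-Node Exact Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A file of size $\M$ is stored on $n$ nodes so that any $k$ of them recover it, and any $e$ lost nodes are rebuilt at a central location from $\beta$ units of data sent by each of $d$ helpers. Under functional repair, the tradeoff between $\beta$ and the node size $\alpha$ is known. Zorgui and Wang showed that linear exact-repair codes cannot reach its minimum bandwidth point when $2\le e<k$. They asked whether nonlinear codes can, and where the true exact-repair point lies. We answer both questions for all parameters. First, we prove that every exact-repair code, linear or not, satisfies
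$\M\le j\alpha+\frac{(k-j)(2d-k-j+e)}{2e}\beta$ for all $0\le j\le k-e$. Second, we deduce that the least possible bandwidth is $\beta=\frac{2e\M}{k(2d-k+e)}$, and that the least node size at this bandwidth is $\alpha=\frac{(2d+e-1)\M}{k(2d-k+e)}$. Hence minimum bandwidth cooperative regenerating (MBCR) codes are optimal centralized repair codes. For $k=e+1$, the bound gives the entire exact-repair tradeoff. Finally, without any divisibility assumption, we show that exact repair stays a positive distance away from every point of the functional tradeoff outside its minimum storage segment, with one exception: the MBCR point when $k\equiv1\pmod e$.
\end{abstract}

\section{Introduction}
Erasure codes protect stored data with little redundancy, but replacing a lost node can require much network traffic. Regenerating codes \cite{dimakis} reduce this traffic by letting each helper send only a function of its content. When the replacement node may differ from the lost one (\emph{functional repair}), the tradeoff between storage and traffic is given by a cut-set bound. When it must be identical (\emph{exact repair}), the cut-set bound is not tight in general. For a single failure, however, it is tight at both ends of the tradeoff \cite{cadambe,pm}.

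Large systems often repair several nodes at once. In the centralized model \cite{cadambe,rawat,zw}, one server contacts $d$ helpers and rebuilds all $e$ lost nodes. Zorgui and Wang \cite{zw} derived the functional tradeoff of this model. Its two ends are the minimum storage multi-node repair (MSMR) point and the minimum bandwidth multi-node repair (MBMR) point. They proved that, in contrast with the single-failure case, no \emph{linear} exact-repair code operates at the MBMR point if $2\le e<k$. Among their open problems are to extend this to nonlinear codes, and to find the storage and bandwidth of an exact-repair code of minimum bandwidth. This paper solves both problems.

\subsection{Related work}
Exact-repair MSMR codes exist for all parameters \cite{cadambe,yebarg}. At the other end of the tradeoff, the best known codes come from cooperative repair \cite{shumhu}, in which the replacement nodes exchange data. Wang and Zhang \cite{wangzhang} constructed exact MBCR codes for all parameters, and Rawat, Koyluoglu and Vishwanath \cite{rawat} observed that these are also centralized repair codes.

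Two partial optimality results are known for these codes. It is shown in \cite{rawat} that their bandwidth is optimal when $e\mid k$. For $e\nmid k$, the same conclusion is drawn there only under an additional hypothesis on the entropy of $k\bmod e$ nodes. Whether their storage can be reduced is left open. It is shown in \cite{zw} that the MBCR point lies on the functional tradeoff if and only if $k\equiv1\pmod e$. Even in that case the functional tradeoff continues to smaller bandwidths, so the exact-repair minimum is not determined.

Exact-repair codes at interior points are given in \cite{zwach,det}, and an outer bound for linear codes is given in \cite{zwlin}. For $e\mid k$, $e\mid d$ and $k>2e$, most interior points of the functional tradeoff are shown in \cite{zw} not to be attained, by adapting the helper pooling argument of Shah et al.\ \cite{shah}.

For one failure, a non-vanishing gap between exact and functional repair was established in \cite{tian433,sasidharan}, and Tian \cite{tian26} recently determined the exact tradeoff of arbitrary codes with $d=k$. If $e$ divides both $k$ and $d$, such converses can be applied to blocks of $e$ nodes. The resulting bounds, like that of \cite{zwlin}, may be stronger than ours at some interior points. Grouping nodes in this way cannot exclude the MBMR point, because the corresponding single-failure point is achievable.

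\subsection{Contributions of the paper}
All results hold for arbitrary codes and for all $2\le e<k\le d\le n-e$.
\begin{itemize}
\item We prove a new outer bound for exact repair (Theorem~\ref{thm:outer}). Its main ingredient is a sharp bound on the information that remains in a helper once the repair download is known (Proposition~\ref{prop:key}).
\item We determine both coordinates of the exact-repair minimum bandwidth point, which is the MBCR point (Theorem~\ref{thm:mb}). In particular, the functional MBMR point cannot be approached, even by nonlinear codes. The entropy hypothesis of \cite{rawat} is not needed.
\item We determine the whole exact-repair tradeoff for $k=e+1$ (Theorem~\ref{thm:full}).
\item We decide which points of the functional tradeoff can be approached under exact repair, apart from a part of its minimum storage segment (Theorem~\ref{thm:interior} and Corollary~\ref{cor:interior}).
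\end{itemize}
Table~\ref{tab} compares these results with earlier ones. The code constructions that we use are known; our contribution is the converses.

\begin{table}[ht]
\centering
\caption{Centralized exact repair for $2\le e<k$.}
\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|m{4cm}|m{6cm}|m{5.6cm}|}
\hline
 & Results of \cite{rawat,zw} & This paper\\ \hline
Functional MBMR point & not attained by linear codes & not approached by any codes\\ \hline
Minimum bandwidth & known for $e\mid k$; conditional for $e\nmid k$ & determined for all parameters\\ \hline
Storage at minimum bandwidth & open & determined for all parameters\\ \hline
Tradeoff for $k=e+1$ & known from the MSMR to the MBCR point & determined completely\\ \hline
Functional points outside the minimum storage segment & not attained if $e\mid k$, $e\mid d$, $k>2e$ & not approached, except for the MBCR point when $k\equiv1\pmod e$\\ \hline
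\end{tabular}
\end{table}

\subsection{Organization of the paper}
Section~\ref{sec:outer} gives the model and proves the outer bound. Section~\ref{sec:mb} applies it to the minimum bandwidth point and to the case $k=e+1$. Section~\ref{sec:interior} treats the interior points, and Section~\ref{sec:conclusion} concludes. An elementary lemma on real sequences is proved in the Appendix.

\textbf{Notation.} We write $[n]=\{1,\dots,n\}$ and $W_A=(W_a)_{a\in A}$, and similarly for other indexed families. We say that $X$ \emph{determines} $Y$ if $H(Y|X)=0$. Empty sums are zero.

\section{Exact-repair storage-bandwidth bound}\label{sec:outer}

\subsection{System model}
We assume throughout that $2\le e<k\le d\le n-e$. (The cases $e=1$ and $k\le e$ are covered by \cite{pm} and \cite{zw}, respectively.) The file is a finite random variable of entropy $\M>0$. Node $a\in[n]$ stores a function $W_a$ of the file, with $H(W_a)\le\alpha$. An exact-repair code has the following two properties.
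\begin{itemize}
\item \emph{Reconstruction:} any $k$ nodes determine the file.
\item \emph{Repair:} for all disjoint $E,D\subseteq[n]$ with $|E|=e$ and $|D|=d$, each helper $a\in D$ sends a function of $W_a$ of entropy at most $\beta$, and these $d$ messages determine $W_E$. The functions may depend on $E$ and $D$.
\end{itemize}
Let $\mathcal R$ be the \emph{closure} of the set of pairs $(\alpha/\M,\beta/\M)$ of all such codes. We call $(\M,\alpha,\beta)$ \emph{achievable} if $(\alpha/\M,\beta/\M)\in\mathcal R$. A point that is not achievable is thus at positive distance from the parameters of all codes.

For $0\le j\le k-e$, define
\begin{equation}\label{eq:kappa}
\kappa_j=\frac{(k-j)(2d-k-j+e)}{2e},
\end{equation}
and let $\mathcal L_j$ be the line $\M=j\alpha+\kappa_j\beta$. For $1\le j\le k-e$ we have
\begin{equation}\label{eq:kappadiff}
\kappa_{j-1}-\kappa_j=\frac{2d-2j+e+1}{2e}.
\end{equation}
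If $e\mid k-j$, then $\kappa_j=\sum_{i=0}^{(k-j)/e-1}(d-j-ie)$ is a cut-set coefficient. Indeed, the functional tradeoff from the MSMR point to the MBMR point consists of one segment of each line $\mathcal L_j$ with
\begin{equation}\label{eq:functional}
1\le j\le k-e,\qquad j\equiv k\pmod e;
\end{equation}
see \cite[Section II]{zw} and \cite[Section I]{zwach}. The segment on $\mathcal L_{k-e}$ contains the MSMR point, and we call it the \emph{minimum storage segment}. Our first theorem says that exact repair removes the congruence condition.

\begin{theorem}\label{thm:outer}
Every achievable $(\M,\alpha,\beta)$ satisfies
\begin{equation}\label{eq:outer}
\M\le j\alpha+\kappa_j\beta\qquad\text{for all } 0\le j\le k-e.
\end{equation}
\end{theorem}

The rest of this section proves the theorem.

\subsection{Symmetric repair systems}
Let $N$ be a set of $d+e$ nodes. Inside $N$, a failed set $E$ has only one helper set, $N\setminus E$. We write $S_a^E$ for the message of helper $a\in N\setminus E$. A permutation $\pi$ of $N$ acts on these variables by $W_a\mapsto W_{\pi(a)}$ and $S_a^E\mapsto S_{\pi(a)}^{\pi(E)}$.

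\begin{definition}
A \emph{$d$-system} with bandwidth $\beta$ is a function $H$ on the subsets of $\{W_a\}\cup\{S_a^E\}$ that vanishes on the empty set, is nondecreasing and submodular, is invariant under all permutations of $N$, and satisfies
\begin{equation}\label{eq:system}
H(S_a^E|W_a)=0,\qquad H(W_E|S^E_{N\setminus E})=0,\qquad H(S_a^E)\le\beta
\end{equation}
for all $E\subseteq N$ with $|E|=e$ and all $a\in N\setminus E$.
\end{definition}

Conditional entropy and mutual information are defined from $H$ by the usual formulas, and they obey the usual Shannon inequalities. By invariance, $H(W_A)$ depends only on $|A|$. We write
\[
h(i)=H(W_A)\quad(|A|=i),\qquad \delta_i=h(i)-h(i-1).
\]
The next lemma is the standard symmetrization argument (cf.\ \cite{tian433}).

\begin{lemma}\label{lem:sym}
If $(\M,\alpha,\beta)$ is achievable, then there is a $d$-system with bandwidth $\beta$, $h(1)\le\alpha$ and $h(k)=\M$.
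\end{lemma}
\begin{IEEEproof}
Take a sequence of codes whose normalized parameters tend to $(\alpha/\M,\beta/\M)$, and restrict each code to $N=[d+e]$. Average its entropy function over all permutations of $N$, and rescale so that the file size is $\M$. Each resulting function is invariant, nondecreasing and submodular. It satisfies $h(k)=\M$ and the two equalities in \eqref{eq:system}, and its values lie in $[0,\M]$. The limit of a convergent subsequence has all the required properties.
\end{IEEEproof}

We will often condition on a set $C\subset N$ of $c<d$ nodes. Consider the function $H(\,\cdot\,|W_C)$, restricted to the variables $W_a$ and $S_a^E$ with $a\notin C$ and $E\cap C=\emptyset$. This is a $(d-c)$-system with bandwidth $\beta$, because $W_C$ determines the messages sent from $C$.

From now on, fix a failed set $E$ and put
\[
D=N\setminus E,\qquad S_a=S_a^E,\qquad U=S_D.
\]
Thus $U$ is the complete download. For $B\subseteq E$ and $A\subseteq D$, the quantity $H(S_A|W_B)$ depends only on $|A|$ and $|B|$. By submodularity it is concave in $|A|$, and it vanishes for $A=\emptyset$. Hence
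\begin{equation}\label{eq:han}
H(S_A|W_B)/|A|\ \text{ is nonincreasing in } |A|,
\end{equation}
which is Han's inequality \cite{han}.

\subsection{The information left in a helper}
The cut-set argument reveals the nodes in groups of $e$. We instead reveal the download $U$ first, and then reveal the helpers one at a time. The following proposition bounds the cost of each such step.

\begin{proposition}\label{prop:key}
In a $d$-system with $d\ge e+1$, every $a\in D$ satisfies
\begin{equation}\label{eq:key}
H(W_a|U)\le\frac{2d-e-1}{2e}\,\beta.
\end{equation}
If equality holds, then
\begin{equation}\label{eq:rigid}
H(U)=h(e)=d\beta,\qquad \delta_i=\frac{2d+e+1-2i}{2e}\,\beta\quad(1\le i\le e+1).
\end{equation}
\end{proposition}

For the proof, set
\begin{equation}\label{eq:t}
\mu=H(W_a|U),\qquad \lambda=H(U)/d,\qquad t_i=i(\mu+\lambda)-h(i).
\end{equation}
For a real sequence $s=(s_0,s_1,\dots)$ and $y\ge1$, define the linear form
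\begin{equation}\label{eq:L}
L_y(s)=\sum_{z=2}^{y}\left(\frac{s_y-s_{y-z}}{z}-\frac{s_{y-1}-s_{y-z}}{z-1}\right)-\frac{s_y}{y}.
\end{equation}
We need two lemmas. The first is proved by trading helpers for failed nodes, one at a time.

\begin{lemma}\label{lem:walk}
In a $d$-system with $d\ge e+1$, we have $L_y(t)\ge0$ for $1\le y\le e+1$.
\end{lemma}
\begin{IEEEproof}
For $B\subseteq E$ and $A\subseteq D$ with $|B|=x$ and $|A|=z\ge1$, define
\[
\Phi(x,z)=\frac1z\,H(W_A|S_A,W_B).
\]
Since $W_A$ determines $S_A$,
\begin{equation}\label{eq:phi}
\Phi(x,z)=\frac{h(x+z)-h(x)}{z}-\frac{H(S_A|W_B)}{z}.
\end{equation}
Fix $y$, let $2\le z\le y$, and put $x=y-z$, so that $x\le e-1$. By \eqref{eq:phi} and \eqref{eq:han},
\[
\Phi(x,z)-\Phi(x,z-1)\ge\frac{h(y)-h(x)}{z}-\frac{h(y-1)-h(x)}{z-1}.
\]
Conditioning on one more failed node gives $\Phi(x,z-1)\ge\Phi(x+1,z-1)$. Therefore
\[
\Phi(y-z,z)-\Phi(y-z+1,z-1)\ge\frac{h(y)-h(y-z)}{z}-\frac{h(y-1)-h(y-z)}{z-1}.
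\]
Summing over $z=2,\dots,y$, the left side telescopes, and we obtain
\begin{equation}\label{eq:tele}
\Phi(0,y)-\Phi(y-1,1)\ge L_y(h)+\frac{h(y)}{y}.
\end{equation}
For $y=1$, both sides of \eqref{eq:tele} are zero.

It remains to bound the two end terms. Since $y\le d$, \eqref{eq:phi} and \eqref{eq:han} give $\Phi(0,y)\le h(y)/y-\lambda$. Since $U$ determines both $S_a$ and $W_B$, we have $\Phi(y-1,1)=H(W_a|S_a,W_B)\ge\mu$. Substituting in \eqref{eq:tele} yields $L_y(h)\le-(\mu+\lambda)$. The sequence $s_i=i$ has $L_y(s)=-1$, so
\[
L_y(t)=-(\mu+\lambda)-L_y(h)\ge0.
\]
This proves the lemma.
\end{IEEEproof}

The second lemma compares $t$ with the sequence $\binom i2$, on which every $L_y$ vanishes.

\begin{lemma}\label{lem:seq}
Let $e\ge2$. Suppose that $t_0=0$ and $L_y(t)\ge0$ for $1\le y\le e+1$. Then
\begin{equation}\label{eq:seq}
2t_e\le(e-1)(t_{e+1}-t_e).
\end{equation}
If equality holds, then there is a real $u$ such that $t_i=\binom i2u$ for $0\le i\le e+1$.
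\end{lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:key}]
The download $U$ determines $W_E$. Hence $h(e)\le d\lambda$ and $\delta_{e+1}=H(W_a|W_E)\ge\mu$. Combining these facts with Lemmas~\ref{lem:walk} and~\ref{lem:seq}, we get
\begin{equation}\label{eq:chain}
2e(\mu+\lambda)-2d\lambda\ \le\ 2t_e\ \le\ (e-1)(t_{e+1}-t_e)\ =\ (e-1)(\mu+\lambda-\delta_{e+1})\ \le\ (e-1)\lambda.
\end{equation}
Thus $2e\mu\le(2d-e-1)\lambda$. Since $\lambda\le\beta$ and $2d-e-1>0$, this proves \eqref{eq:key}.

If equality holds in \eqref{eq:key}, then $\lambda=\beta$ and every step of \eqref{eq:chain} is an equality. The first step gives $h(e)=d\beta$, and the second gives $t_i=\binom i2u$. The last gives $t_{e+1}-t_e=\beta$, that is, $u=\beta/e$. Hence $\delta_i=\mu+\beta-(i-1)\beta/e$, which is \eqref{eq:rigid}.
\end{IEEEproof}

\subsection{Proof of the outer bound}
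\begin{IEEEproof}[Proof of Theorem~\ref{thm:outer}]
Take the $d$-system of Lemma~\ref{lem:sym}, and label the nodes so that $D=[d]$. The set $E\cup[k-e]$ has $k$ elements, and $U$ determines $W_E$. Therefore
\begin{equation}\label{eq:reveal}
\M\le H(U,W_{[k-e]})=H(W_{[j]})+H(U|W_{[j]})+\sum_{c=j}^{k-e-1}H(W_{c+1}|U,W_{[c]}).
\end{equation}
The first term is at most $j\alpha$, and the second is at most $(d-j)\beta$. For $c\le k-e-1$ we have $d-c\ge e+1$. Proposition~\ref{prop:key} thus applies to the $(d-c)$-system obtained by conditioning on $W_{[c]}$, and gives
\begin{equation}\label{eq:keyc}
H(W_{c+1}|U,W_{[c]})\le\frac{2(d-c)-e-1}{2e}\,\beta.
\end{equation}
The total coefficient of $\beta$ is
\[
d-j+\frac{(k-e-j)(2d-k-j)}{2e}=\kappa_j,
\]
which proves \eqref{eq:outer}.
\end{IEEEproof}

\begin{remark}
Lemma~\ref{lem:sym} uses only the average entropies of the nodes and of the messages. The bound therefore remains valid if nodes have unequal sizes or helpers send unequal amounts, with $\alpha$ and $\beta$ read as averages over any fixed set of $d+e$ nodes.
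\end{remark}

\section{The exact-repair minimum bandwidth point}\label{sec:mb}

\subsection{Optimality of cooperative codes}
For all our parameters and every field of size at least $n$, Wang and Zhang \cite[Section IV]{wangzhang} construct an exact cooperative regenerating code with a file of $k(2d-k+e)$ symbols and $2d+e-1$ symbols per node. Each of the $e$ replacement nodes downloads two symbols from each of $d$ helpers of its choice. The replacement nodes then complete the repair by exchanging data among themselves.

If all of them choose the same helpers, a central server can simulate this procedure from $2e$ symbols per helper \cite{rawat}. Hence the \emph{MBCR point}
\begin{equation}\label{eq:mbcr}
(\alpha^*,\beta^*)=\left(\frac{(2d+e-1)\M}{k(2d-k+e)},\ \frac{2e\M}{k(2d-k+e)}\right)
\end{equation}
is achievable.

\begin{theorem}\label{thm:mb}
For all $2\le e<k\le d\le n-e$, the minimum bandwidth point under exact repair is the MBCR point. More precisely, every achievable $(\M,\alpha,\beta)$ satisfies
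\begin{equation}\label{eq:mb}
\beta\ge\beta^*\qquad\text{and}\qquad\alpha\ge\alpha^*-\kappa_1(\beta-\beta^*).
\end{equation}
\end{theorem}
\begin{IEEEproof}
We have $\M=\kappa_0\beta^*$, and $\alpha^*=(\kappa_0-\kappa_1)\beta^*$ by \eqref{eq:kappadiff}. So $(\alpha^*,\beta^*)$ is the intersection of $\mathcal L_0$ and $\mathcal L_1$. The two inequalities in \eqref{eq:mb} are then the cases $j=0$ and $j=1$ of Theorem~\ref{thm:outer}, both of which are available because $k-e\ge1$.
\end{IEEEproof}

We now compare \eqref{eq:mbcr} with the functional MBMR point computed in \cite[Section II]{zw}.
\begin{itemize}
\item If $e\mid k$, then $\beta_{\rm MBMR}=\beta^*$ and $\alpha_{\rm MBMR}=d\beta^*/e$. Exact repair costs no bandwidth, but it costs storage:
\[
\frac{\alpha^*}{\alpha_{\rm MBMR}}=1+\frac{e-1}{2d}.
\]
\item If $r=k\bmod e$ is nonzero, then $\beta_{\rm MBMR}=\frac{2e\M}{(k-r+e)(2d-k+r)}$. Exact repair costs bandwidth, however large the nodes are:
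\[
\frac{\beta^*}{\beta_{\rm MBMR}}=1+\frac{(e-r)(2d-2k+r)}{k(2d-k+e)}.
\]
For $k=e+1$ this ratio tends to $2e/(e+1)$ as $d\to\infty$, so it can be arbitrarily close to $2$.
\end{itemize}
In both cases the functional MBMR point lies outside $\mathcal R$. This extends the non-existence theorems of \cite[Section IV]{zw} to nonlinear codes and to limits of codes, and it gives the exact size of the loss.

\begin{remark}
If $\beta=\beta^*$, then \eqref{eq:keyc} is an equality for $c=0$. So \eqref{eq:rigid} gives $h(i)=i(2d+e-i)\beta/(2e)$ for $i\le e+1$. The entropy accumulation that is assumed in \cite{rawat} is thus forced, on average over the nodes, by optimality of the bandwidth.
\end{remark}

\subsection{Case $k=e+1$}
Ye and Barg \cite{yebarg} construct, for all our parameters, MDS array codes that repair any $e$ nodes from any $d$ helpers at the MSMR point
\begin{equation}\label{eq:msmr}
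(\alpha,\beta)=\left(\frac{\M}{k},\ \frac{e\M}{k(d-k+e)}\right).
\end{equation}

\begin{theorem}\label{thm:full}
Let $k=e+1$. Then $(\M,\alpha,\beta)$ is achievable if and only if
\begin{equation}\label{eq:full}
\M\le k\alpha,\qquad \M\le\alpha+(d-1)\beta,\qquad \M\le\frac{(e+1)(2d-1)}{2e}\,\beta.
\end{equation}
\end{theorem}
\begin{IEEEproof}
The first inequality follows from reconstruction. The other two are the cases $j=1$ and $j=0$ of Theorem~\ref{thm:outer}. Conversely, for fixed $\M$ the region \eqref{eq:full} has exactly two vertices, namely \eqref{eq:msmr} and \eqref{eq:mbcr}. Both are achievable. The rest of the region is obtained by space sharing and by increasing $\alpha$ or $\beta$.
\end{IEEEproof}

\begin{example}
Let $(n,k,d,e)=(5,3,3,2)$ and $\M=1$. The functional tradeoff is the segment from $(\frac13,\frac13)$ to $(\frac12,\frac14)$. The exact-repair tradeoff follows this segment as far as $(\frac7{15},\frac4{15})$. Beyond that point, additional storage does not reduce the bandwidth.
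\end{example}

\section{Infeasibility of the interior points}\label{sec:interior}
Theorem~\ref{thm:outer} already excludes a neighborhood of every corner of the functional tradeoff other than the MSMR point. To treat the remaining points, we study when \eqref{eq:outer} can hold with equality.

\subsection{Properties of systems meeting the bound}
The proof of the next lemma combines the equality case of Proposition~\ref{prop:key} with helper pooling, an idea from \cite{shah} that was also used in \cite{zw}.

\begin{lemma}\label{lem:pool}
Consider a $d$-system with $d\ge e+2$. Suppose that the $(d-1)$-system obtained by conditioning on one node attains equality in \eqref{eq:key}. Then
\[
\delta_1\ge\frac{2d+e-1}{2e}\,\beta.
\]
\end{lemma}
\begin{IEEEproof}
Fix $p\in E$ and $q\in D$. Put $R=E\cup\{q\}$ and $O=D\setminus\{q\}$. Applying \eqref{eq:rigid} to the conditioned system gives
\begin{gather}
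H(U|W_q)=h(e+1)-h(1)=(d-1)\beta,\label{eq:p1}\\
\delta_2=\frac{2d+e-3}{2e}\,\beta,\qquad\delta_3=\delta_2-\frac\beta e,\qquad\delta_{e+2}=\delta_2-\beta.\label{eq:p2}
\end{gather}
Let $\theta=\delta_1-\delta_2$. By \eqref{eq:p2}, it suffices to show that $\theta\ge\beta/e$. We do so by bounding $I(W_p;S_O)$ from above and from below.

\emph{Upper bound.} Since $U$ determines $W_E$, \eqref{eq:p1} gives
\[
H(U|W_R)=H(U,W_q)-h(e+1)=0.
\]
Let $E'=R\setminus\{p\}$, and write $S'_a=S_a^{E'}$ for $a\in O$. Exchanging $p$ and $q$ shows that $W_R$ also determines $S'_a$. The pair $(S_a,S'_a)$ is therefore determined both by $W_a$ and by $W_R$, so
\[
H(S_a,S'_a)\le I(W_a;W_R)=\delta_1-\delta_{e+2}=\beta+\theta.
\]
The helper set of $E'$ is $O\cup\{p\}$, so $W_p$ and $S'_O$ together determine $W_R$. Hence
\[
h(e+1)\le H(S_O,S'_O)+H(W_p|S_O)\le(d-1)(\beta+\theta)+h(1)-I(W_p;S_O).
\]
Using \eqref{eq:p1}, we obtain
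\begin{equation}\label{eq:upper}
I(W_p;S_O)\le(d-1)\theta.
\end{equation}

\emph{Lower bound.} By \eqref{eq:p1}, $H(S_O)\ge H(U|W_q)=(d-1)\beta$. Each message has entropy at most $\beta$, so $H(S_A)=|A|\beta$ for all $A\subseteq O$. It follows that
\[
f(z)=I(W_p;S_A)=z\beta-H(S_A|W_p)\qquad(A\subseteq O,\ |A|=z)
\]
is convex in $z$. Also, $f(1)\le I(W_p;W_a)=\theta$.

Now let $|A|=2$. By \eqref{eq:p1} and \eqref{eq:p2},
\[
H(W_E|W_A)=h(e+2)-h(2)=(d-1)\beta+\delta_{e+2}-\delta_2=(d-2)\beta.
\]
The repair property gives $H(W_E|S_A)\le(d-2)\beta$. Consequently
\[
I(W_p;W_A|S_A)\le I(W_E;W_A|S_A)=H(W_E|S_A)-H(W_E|W_A)\le0,
\]
and so $f(2)=I(W_p;W_A)=\delta_1-\delta_3=\theta+\beta/e$. By convexity,
\begin{equation}\label{eq:lower}
I(W_p;S_O)=f(d-1)\ge f(2)+(d-3)\bigl(f(2)-f(1)\bigr)\ge\theta+(d-2)\frac\beta e.
\end{equation}
Since $d>2$, \eqref{eq:upper} and \eqref{eq:lower} give $\theta\ge\beta/e$.
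\end{IEEEproof}

\subsection{Non-existence proof}
\begin{theorem}\label{thm:interior}
Suppose that an achievable point lies on $\mathcal L_j$ for some $1\le j\le k-e-1$. Then $j=1$, and the point is the MBCR point.
\end{theorem}
\begin{IEEEproof}
Take the $d$-system of Lemma~\ref{lem:sym}. Since the point lies on $\mathcal L_j$, every estimate applied to \eqref{eq:reveal} is an equality. In particular, \eqref{eq:keyc} is an equality for $c=j$.

Condition on $j-1$ nodes. The result is a $(d-j+1)$-system with $d-j+1\ge e+2$, and it satisfies the hypothesis of Lemma~\ref{lem:pool}. A single node of this system has entropy $\delta_j\le\alpha$. Hence, by \eqref{eq:kappadiff},
\[
\alpha\ge\frac{2(d-j+1)+e-1}{2e}\,\beta=(\kappa_{j-1}-\kappa_j)\beta.
\]
On the other hand, $j\alpha+\kappa_j\beta=\M\le(j-1)\alpha+\kappa_{j-1}\beta$ by Theorem~\ref{thm:outer}, which is the reverse inequality. Thus
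\begin{equation}\label{eq:corner}
\alpha=\frac{2d-2j+e+1}{2e}\,\beta,
\end{equation}
and the point also lies on $\mathcal L_{j-1}$.

If $j\ge2$, the same argument applies with $j-1$ in place of $j$, and gives $\alpha=\frac{2d-2j+e+3}{2e}\beta$. This contradicts \eqref{eq:corner}, because $\beta\ge\beta^*>0$. So $j=1$, and the point is the intersection of $\mathcal L_0$ and $\mathcal L_1$.
\end{IEEEproof}

\begin{corollary}\label{cor:interior}
Suppose that a point of the functional tradeoff is achievable under exact repair. Then one of the following holds:
\begin{enumerate}
\item $k\equiv1\pmod e$, and it is the MBCR point;
\item it lies on the minimum storage segment, and $\dfrac\alpha\beta\le\dfrac{d-k+e}{e}+\dfrac{e+1}{2e}$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
The point lies on a line $\mathcal L_j$ with $j$ as in \eqref{eq:functional}. If $j<k-e$, Theorem~\ref{thm:interior} gives the first case. If $j=k-e$, then \eqref{eq:outer} with index $j-1$ gives $\alpha\le(\kappa_{j-1}-\kappa_j)\beta$, which is the second case.
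\end{IEEEproof}

\begin{remark}
The first case does occur, since the MBCR point lies on $\mathcal L_1$. The second case cannot be removed. For $k=e+1$, its inequality describes exactly the achievable part of the segment, by Theorem~\ref{thm:full}. For $d=k$ and $n=k+e$, an interior point of the segment is achieved in \cite{zwach}. We do not claim that the inequality is sharp for $k\ge e+2$. Indeed, for $e\mid k$, $e\mid d$ and $k>2e$, \cite[Section V]{zw} shows that a somewhat longer part of this segment is not attained.
\end{remark}

\section{Conclusion}\label{sec:conclusion}
We bounded the information that a helper retains beyond a repair download, and derived from this an outer bound for centralized exact repair of several nodes. The bound identifies the MBCR point as the exact-repair minimum bandwidth point for all $2\le e<k$, with no linearity or entropy assumption. Together with the known MSMR codes, this settles both ends of the exact-repair tradeoff for all parameters, and the entire tradeoff for $k=e+1$. We also separated exact repair from the functional tradeoff everywhere outside the minimum storage segment, except at the MBCR point.

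For $k\ge e+2$, the shape of the tradeoff between its two ends remains open, and Theorem~\ref{thm:interior} shows that the bound \eqref{eq:outer} is not tight there. It would be interesting to know whether Proposition~\ref{prop:key} can be combined with the conditional copy method of \cite{tian26} to settle the case $d=k$.

\appendix[Proof of Lemma~\ref{lem:seq}]
The inequality $L_1(t)\ge0$ says that $t_1\le0$. For $y\ge3$, collecting terms in \eqref{eq:L} gives
\begin{equation}\label{eq:Lexp}
L_y(s)=\Bigl(\sum_{z=2}^{y-1}\frac1z\Bigr)s_y-\Bigl(\sum_{z=1}^{y-1}\frac1z\Bigr)s_{y-1}+\sum_{z=2}^{y}\frac{s_{y-z}}{z(z-1)}.
\end{equation}
In particular, the coefficients of $s_y$ and of $s_0,\dots,s_{y-2}$ are positive. For the sequence $s_i=\binom i2$, each summand of \eqref{eq:L} equals
\[
\frac{2y-z-1}{2}-\frac{2y-z-2}{2}=\frac12,
\]
and $s_y/y=(y-1)/2$. So $L_y$ vanishes on this sequence.

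Put $u_y=t_y/\binom y2$ for $y\ge2$. We show by induction on $y=2,\dots,e+1$ that
\begin{equation}\label{eq:ind}
t_i\le\binom i2u_y\qquad(0\le i\le y).
\end{equation}
For $y=2$, this follows from $t_0=0$, $t_1\le0$ and $t_2=u_2$.

Let $y\ge3$, and put $v_i=t_i-\binom i2u_{y-1}$. Then $v_{y-1}=0$, and $v_i\le0$ for $i\le y-2$ by the induction hypothesis. Since $L_y(v)=L_y(t)\ge0$, \eqref{eq:Lexp} yields
\begin{equation}\label{eq:max}
\Bigl(\sum_{z=2}^{y-1}\frac1z\Bigr)v_y\ \ge\ -\sum_{z=2}^{y}\frac{v_{y-z}}{z(z-1)}\ \ge\ 0.
\end{equation}
Hence $v_y\ge0$, that is, $u_y\ge u_{y-1}$. This gives \eqref{eq:ind} for $y$.

The last step, $y=e+1\ge3$, shows that $u_{e+1}\ge u_e$. Equivalently, $(e-1)t_{e+1}\ge(e+1)t_e$, which is \eqref{eq:seq}. If equality holds, then $v_{e+1}=0$ in this step, and \eqref{eq:max} forces $v_0=\dots=v_{e-1}=0$. As $v_e=0$ as well, we conclude that $t_i=\binom i2u_e$ for all $0\le i\le e+1$.\hfill$\blacksquare$

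\end{document}
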